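\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\begin{document}

\title[Brownian motion on $\mathsf U(p,q)$ and $\mathsf{Sp}(2n;\R)$]{The eigenvalues of Brownian motion on the pseudo-unitary and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-$N$ eigenvalue distribution of Brownian motion on $\mathsf U(p,q)$ and on $\mathsf{Sp}(2n;\R)$, started at any unitary element of the group. The limit has an explicit density in a region of the plane, together with a singular part on the unit circle.

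The answer is expressed through two measures $\nu_+$ and $\nu_-$. They are obtained by running a free unitary Brownian motion separately on the initial eigenvalues of positive and of negative Krein type. The proportion of eigenvalues that remain on the unit circle converges to
\[
\|\nu_+-\nu_-\|,
\]
the total variation norm of their difference. This gives the proportion of stable Floquet multipliers of a large system of oscillators under white-noise parametric forcing of any strength.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eigenvalues of Brownian motions on Lie groups}

Brownian motion on a matrix group is the multiplicative counterpart of a Gaussian random matrix, and the first question about it is where its eigenvalues lie when the matrices are large. For $\mathsf U(N)$ the answer is due to Biane \cite{BiaF,BiaJ}: the limit is the spectral measure of the free unitary Brownian motion.

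On a noncompact group the matrices are not normal, and the spectral measure has to be replaced by the \textbf{Brown measure} \cite{Br}. For an element $a$ of a tracial von Neumann algebra $(\mathcal A,\tau)$, this is the probability measure
\[
\frac1{2\pi}\Delta_\lambda\,\tau\log|a-\lambda|.
\]
For $\mathsf{GL}(N;\C)$, the Brown measure of the limiting operator was computed by Driver, Hall and Kemp \cite{DHK}. Ho and Zhong \cite{HZ} allowed a unitary initial condition, and Hall and Ho \cite{HH} allowed general unitarily invariant covariances. Brailovskaya, Cook, Kemp and Parraud \cite{BCKP} then proved that the eigenvalues converge, as Biane had conjectured.

For the noncompact groups $\mathsf U(p,q)$ and $\mathsf{Sp}(2n;\R)$ the question has, to our knowledge, remained open, without even a conjectural formula. The results above do not apply, because the noise is not invariant under conjugation by $\mathsf U(N)$. There is also a new phenomenon: a positive proportion of the eigenvalues can lie exactly on the unit circle. In this paper we solve the problem for both families.

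\subsection{The two Brownian motions and their large-$N$ limit}

Let $J=J_N$ be a Hermitian $N\times N$ matrix with $J^2=1$, put $P_\pm=(1\pm J)/2$, and let $\tr=N^{-1}\Tr$. We treat two cases together.

In the \emph{complex case}, $H_s$ is a Brownian motion in the Hermitian matrices, with $dH\,A\,dH=\tr(A)\,ds$. In the \emph{real case}, $N=2n$, $iJ=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $H_s$ is a Brownian motion in the real symmetric matrices, with $dH\,A\,dH=(\tr(A)+A^{\mathsf T}/N)\,ds$. In both cases we solve
\begin{equation}\label{sde}
dM_s=M_s\,iJ\circ dH_s=M_s(iJ\,dH_s+D\,ds),\qquad M_0=U_N.
\end{equation}
The It\^o correction is $D=-\frac12\tr(J)J$ in the complex case and $D=1/(2N)$ in the real case.

The matrix $U_N$ is deterministic, unitary, commutes with $J$, and is real in the real case. Then $M_s^*JM_s=J$. The process is the Brownian motion on $\mathsf U(p,q)$, where $(p,q)$ is the signature of $J$, or on $\mathsf{Sp}(2n;\R)$, for the left-invariant metric given by a multiple of the Hilbert--Schmidt inner product.

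We identify $\T=\R/2\pi\mathbb Z$ with the unit circle. Put mass $1/N$ at each eigenvalue of $U_N$ on the range of $P_\pm$. Our only assumption is that \emph{the two resulting measures converge weakly}, to measures $\mu_\pm$ on $\T$. We write
\[
m_\pm=\mu_\pm(\T),\qquad m=m_+-m_-,
\]
so that $m_++m_-=1$.

Let $(\mathcal A,\tau)$ contain a self-adjoint involution, again called $J$, and a unitary $u$ commuting with it, such that $\tau(P_\pm u^k)=\int e^{ik\alpha}d\mu_\pm(\alpha)$. Let $x_s$ be a free semicircular Brownian motion, free from $u$ and $J$. The large-$N$ limit of \eqref{sde} is
\begin{equation}\label{free}
da_s=a_s\Bigl(iJ\,dx_s-\frac m2J\,ds\Bigr),\qquad a_0=u.
\end{equation}
We denote the Brown measure of $a_t$ by $\beta_t$.

\subsection{Connection to stability theory}

Symplectic and pseudo-unitary matrices are the monodromy matrices of periodic linear Hamiltonian systems, and their eigenvalues are the Floquet multipliers. A multiplier on the unit circle describes a bounded motion. The other multipliers come in pairs $\lambda,1/\bar\lambda$, and each pair gives an exponentially growing motion.

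A simple eigenvalue on the unit circle, with eigenvector $v$, has a \textbf{Krein sign}, namely the sign of $\langle v,Jv\rangle$. By the theory of Krein, Gelfand and Lidskii \cite{YS}, eigenvalues can leave the circle only through collisions of opposite signs, and at least $|p-q|$ of them always remain. That theory does not say how many actually remain under a perturbation that is not small. Theorem \ref{count} below answers this for white noise in high dimension.

\subsection{Related work and sources of the method}

The closest earlier calculation is that of Feinberg and Riser \cite{FR}, on the Lie algebra and with no initial condition. Using planar diagrams, they found that the matrix $JH_1$ has a proportion $|m|$ of real eigenvalues and that the others fill two regions uniformly.

We take from \cite{DHK} the method of deriving a Hamilton--Jacobi equation for a regularized log-determinant and following its characteristics. A scalar regularization does not give a closed equation in our setting. We use instead a pair of $2\times2$ spectral parameters, a variant of the matrix-valued resolvents of \cite{FZ}, and the characteristics are then noncommutative.

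The conformal maps in Section \ref{maps} go back to Biane \cite{BiaC}, Belinschi and Bercovici \cite{BB}, and Zhong \cite{Zh}. Counting Krein signs by a winding number is classical; see \cite{SB}. That complex noise regularizes a determinant was shown by \'Sniady \cite{Sn}. Convergence to the Brown measure with only Hermitian noise has been proved for polynomials in GUE matrices in \cite{CKMYZ}. We give a direct proof of the convergence that we need.

\section{Statement of main results}

\subsection{A formula for the limiting distribution}

For a finite positive measure $\sigma$ on $\T$, define
\[
F_\sigma(w)=w+\int\cot\frac{w-\alpha}2\,d\sigma(\alpha),\qquad
I_\sigma(w)=\sum_{k\in\mathbb Z}\int\frac{2\,d\sigma(\alpha)}{|w-\alpha-2\pi k|^2}.
\]
The function $F_\sigma$ is defined wherever $I_\sigma$ is finite. By Lemma \ref{biane}, it is a homeomorphism from
\[
\Omega_\sigma=\{w:\Im w\ge0,\ I_\sigma(w)\le1\}
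\]
onto the closed upper half-plane. Let $\omega_\sigma$ be its inverse.

Fix $t>0$. We write $F_\pm$, $I_\pm$, $\omega_\pm$ for these objects when $\sigma=t\mu_\pm$, and we define $C_\pm$, $\theta_\pm$, $\rho_\pm$ by
\[
F_\pm(w)=w+tC_\pm(w),\qquad \omega_\pm=\theta_\pm+i\rho_\pm .
\]
The map $\phi\mapsto\frac12(\theta_+(\phi)+\theta_-(\phi))$ is an increasing homeomorphism of $\R$ commuting with translation by $2\pi$. Denote its inverse by $\phi(\theta)$, and set
\begin{equation}\label{Sigma}
\Sigma_t=\bigl\{e^{\rho+i\theta}:\ |\rho_+-\rho_-|<2|\rho|<\rho_++\rho_-\bigr\},
\end{equation}
where $\rho_\pm$ are evaluated at $\phi(\theta)$. Thus $\Sigma_t$ is the open set on which $\rho_+$, $\rho_-$ and $2|\rho|$ are the sides of a nondegenerate triangle.

To describe the singular part, let $\sigma_\theta$ be $t/2$ times the sum of the image of $\mu_+$ under $\alpha\mapsto\alpha-\theta$ and the image of $\mu_-$ under $\alpha\mapsto\theta-\alpha$. Put
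\begin{equation}\label{k}
k_t(\theta)=-\frac1{2\pi}\Im\bigl[C_+(\theta+\xi)+C_-(\theta-\xi)\bigr],\qquad \xi=\omega_{\sigma_\theta}(0).
\end{equation}
This is a bounded function of $\theta$.

\begin{theorem}\label{main}
In both the complex and the real case, the empirical eigenvalue distribution of $M_t$ converges weakly in probability to $\beta_t$. The measure $\beta_t$ is the sum of two parts.
\begin{enumerate}
\item The first is carried by $\Sigma_t$, where it has the strictly positive, real analytic density
\[
W_t(re^{i\theta})=\frac{\phi'(\theta)}{2\pi t\,r^2}
\]
with respect to planar Lebesgue measure.
\item The second is the measure $|k_t(\theta)|\,d\theta$ on the unit circle.
\end{enumerate}
\end{theorem}

\subsection{The eigenvalues on the unit circle}

Define measures on $\T$ by
\[
d\nu_\pm(\phi)=\frac{\rho_\pm(\phi)}{2\pi t}\,d\phi .
\]
They have masses $m_\pm$. By \cite{Zh}, when $m_\pm>0$ the measure $\nu_\pm/m_\pm$ is the law at time $2tm_\pm$ of a free unitary Brownian motion with initial law $\mu_\pm/m_\pm$. The proofs do not use this interpretation.

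Almost surely $M_t$ has simple spectrum. Let $\kappa_N^\pm$ put mass $1/N$ at each of its eigenvalues that lies on the unit circle and has Krein sign $\pm$.

\begin{theorem}\label{count}
The measures $\kappa_N^\pm$ converge weakly in probability to $\max(\pm k_t,0)\,d\theta$. Moreover,
\[
\frac1N\,\#\{\text{eigenvalues of $M_t$ of modulus }1\}\ \longrightarrow\ \|\nu_+-\nu_-\|=\frac1{2\pi t}\int_0^{2\pi}|\rho_+-\rho_-|\,d\phi
\]
in probability. The image of $\beta_t|_{\Sigma_t}$ under $\lambda\mapsto\phi(\arg\lambda)$ is $2\min(\nu_+,\nu_-)$.
\end{theorem}

The count is therefore what one would get by letting the two Krein types spread independently and then removing their overlap from the circle. The densities $k_t$ and $(\rho_+-\rho_-)/(2\pi t)$ need not be equal, however.

\subsection{Special cases}

\begin{corollary}\label{identity}
Suppose that $U_N=1$.
\begin{enumerate}
\item For every $t>0$, the proportion of eigenvalues on the unit circle converges to $|m|$. Thus the lower bound $|p-q|$ is attained up to $o(N)$.
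\item If $m=0$, and in particular for $\mathsf{Sp}(2n;\R)$, the limit $\beta_t$ is the measure found in \cite{DHK} for $\mathsf{GL}(N;\C)$.
\end{enumerate}
\end{corollary}

Next consider $n$ oscillators with real frequencies $f_1,\dots,f_n$ under parametric white-noise forcing:
\begin{equation}\label{osc}
dz=iJ\,(A\,ds+\circ\,dH_s)\,z,\qquad z\in\R^{2n},\quad A=\operatorname{diag}(f_1,\dots,f_n,f_1,\dots,f_n).
\end{equation}
If the forcing on $[0,t]$ is repeated periodically, the Floquet multipliers are the eigenvalues of the fundamental matrix at time $t$.

\begin{corollary}\label{floquet}
Suppose that the empirical distribution of the phases $tf_j\in\T$ converges to $\mu$. Let $\nu(\phi)$ be the density at time $t$ of a free unitary Brownian motion with initial law $\mu$. Then the proportion of Floquet multipliers of \eqref{osc} on the unit circle converges in probability to
\[
\frac12\int_0^{2\pi}|\nu(\phi)-\nu(-\phi)|\,d\phi .
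\]
\end{corollary}

As a further example, let $\mu_\pm$ be uniform. Then $\rho_\pm=tm_\pm$ and $\phi(\theta)=\theta$. The limit has mass $|m|$ on the unit circle, and density $1/(2\pi tr^2)$ on the two annuli $|m|t/2<|\log r|<t/2$.

Our results concern fixed $t$ and global statistics. They do not exclude outliers, and we do not treat $\mathsf O(p,q)$.

\subsection{Deriving the formula}\label{deriving}

Let $d$ be $1$ or $2$. Put $S=1$ if $d=1$ and $S=\operatorname{diag}(1,-1)$ if $d=2$. We identify a pair $\Lambda=(\Lambda_+,\Lambda_-)$ of $d\times d$ matrices with $P_+\otimes\Lambda_++P_-\otimes\Lambda_-$, and we write $\tau$ also for the partial trace $\mathcal A\otimes M_d\to M_d$. Define
\[
L(s,\Lambda)=\Tr\tau\log|a_s-\Lambda| .
\]
Call $\Lambda$ \textbf{admissible}, with gap $\gamma>0$, if
\[
S-\Lambda_+^*S\Lambda_+\ge\gamma,\qquad \Lambda_-^*S\Lambda_--S\ge\gamma .
\]
For such $\Lambda$ the operator $a_s-\Lambda$ is invertible (Lemma \ref{inv}), and we set
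\begin{equation}\label{K}
T=(a_s-\Lambda)^{-1}a_s,\qquad K_\pm=\tau\bigl[P_\pm(T-\tfrac12)\bigr],\qquad \Psi=K_+-K_-,\qquad K=K_++K_- .
\end{equation}

\begin{theorem}\label{pde}
For admissible $\Lambda$ and all $d\times d$ matrices $Z_\pm$,
\begin{align}
\frac d{d\varepsilon}\Big|_{\varepsilon=0}L\bigl(s,\Lambda_+e^{\varepsilon Z_+},\Lambda_-e^{\varepsilon Z_-}\bigr)&=-\Re\sum_\pm\Tr\Bigl[\Bigl(K_\pm-\frac{m_\pm}2\Bigr)Z_\pm\Bigr],\label{mom}\\
\frac{\partial L}{\partial s}&=\frac12\Re\Tr\Psi^2-\frac{m^2d}8 .\label{HJ}
\end{align}
\end{theorem}

By \eqref{mom}, the matrices $K_\pm$ are determined by the first derivatives of $L$. Hence \eqref{HJ} is a closed first-order equation. We find its characteristics in Section \ref{HJsec}. In Section \ref{limit} we use those with $d=2$ to compute $\beta_t$ in $\Sigma_t$, and those with $d=1$ to compute a signed count of eigenvalues on the circle. Section \ref{finite} returns to finite $N$. The two contributions turn out to have total mass one, so no analysis is needed in the rest of the plane.

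\section{Properties of the maps $F_\sigma$}\label{maps}

The following lemma is known in equivalent forms \cite{BiaC,BB,Zh}. We include a proof because we use its behavior at the boundary.

\begin{lemma}\label{biane}
Let $\sigma$ be a finite positive measure on $\T$.
\begin{enumerate}
\item For each $c<\infty$, the function $F_\sigma(w)-w$ is bounded and continuous on $\{I_\sigma\le c\}$. The bound depends only on $c$ and $\sigma(\T)$.
\item $F_\sigma$ is a homeomorphism from $\Omega_\sigma$ onto the closed upper half-plane. If $\Im\omega_\sigma(z)>0$, then $\omega_\sigma$ extends holomorphically near $z$ and $\Re\omega_\sigma'(z)>0$.
\item On $\R$, the function $\Re\omega_\sigma$ is an increasing homeomorphism commuting with translation by $2\pi$. The function $\Im\omega_\sigma$ is periodic with mean $\sigma(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\sigma\ne0$, and we drop the subscript. The set $\{I\le c\}$ is closed by Fatou's lemma and contains no atom of $\sigma$. On it, the functions $\alpha\mapsto\cot\frac{w-\alpha}2$ are bounded in $L^2(\sigma)$, hence uniformly integrable. This proves (1).

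Let $\tilde\sigma$ be twice the periodic lift of $\sigma$ to $\R$. The partial fraction expansion of the cotangent gives
\[
\Im F(w)=(1-I(w))\Im w,\qquad
F(w)-F(w')=(w-w')\Bigl(1-\int\frac{d\tilde\sigma(\alpha)}{(w-\alpha)(w'-\alpha)}\Bigr).
\]
For $w,w'\in\Omega$, the last integral has modulus at most $1$, by Cauchy--Schwarz. Since $\tilde\sigma$ has unbounded support, modulus $1$ forces $w=\bar w'$, and then $w=w'$ is real. Hence $F$ is injective on $\Omega$, and $\Re F'>0$ at the nonreal points of $\Omega$.

By (1), $F$ is proper on $\Omega$. The preimage of the open half-plane is the nonempty open set $\{\Im w>0,\ I<1\}$. On this set $F$ is open and proper, hence onto the open half-plane. Its range on $\Omega$ is closed, so (2) follows.

On a vertical line, $I$ decreases strictly to $0$ as $\Im w$ increases from $0$. The line therefore contains exactly one point of $\omega(\R)$, and $\Re\omega$ is a homeomorphism of $\R$. Finally, $\omega(z)-z$ is bounded, periodic and holomorphic in the half-plane, and tends to $i\sigma(\T)$ at $i\infty$. This gives (3).
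\end{proof}

For $\Im w>0$ define, with the principal logarithm,
\[
Q_\pm(w)=-im_\pm w+2\int\log\bigl(1-e^{i(w-\alpha)}\bigr)\,d\mu_\pm(\alpha),
\]
and put $Q_\pm(\bar w)=\overline{Q_\pm(w)}$. Then $Q_\pm'=C_\pm$ and
\begin{equation}\label{ReQ}
\Re Q_\pm(w)=2\int\log\Bigl|2\sin\frac{w-\alpha}2\Bigr|\,d\mu_\pm(\alpha).
\end{equation}
By bounded convergence, $\Im Q_\pm$ has a limit from either half-plane at every real point that is not an atom of $\mu_\pm$. Set
\[
G_\pm(z)=Q_\pm(\omega_\pm(z))+\frac t2C_\pm(\omega_\pm(z))^2 .
\]
Since $(1+tC_\pm'(\omega_\pm))\,\omega_\pm'=1$, we have
\begin{equation}\label{G}
G_\pm'(z)=C_\pm(\omega_\pm(z))=\frac{z-\omega_\pm(z)}t .
\end{equation}
Thus $G_\pm$ extends to a $C^1$ function on the closed upper half-plane, and \eqref{G} holds there.

\section{The PDE for $L$}

We use the free stochastic calculus of \cite{BS}. For adapted processes $A,B$ with values in $\mathcal A\otimes M_d$, its rules are
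\[
dx\,A\,dx=\tau[A]\,ds,\qquad \tau[A\,dx\,B]=0 .
\]
They show that $a_s$ is invertible, with
\begin{equation}\label{ainv}
d(a_s^{-1})=\Bigl(-iJ\,dx_s-\frac m2J\,ds\Bigr)a_s^{-1},\qquad a_s^{-1}=Ja_s^*J .
\end{equation}
We also use two properties of the Fuglede--Kadison determinant \cite{FK}: $\tau\log|\cdot|$ is additive on products, and it is upper semicontinuous in norm. Additivity and \eqref{ainv} give $\tau\log|a_s|=0$.

\begin{lemma}\label{inv}
Let $a^*Ja=J$, and let $\Lambda$ be admissible with gap $\gamma$. Then $a-\Lambda$ is invertible and, in the notation \eqref{K},
\[
\|(a-\Lambda)^{-1}\|\le\frac{\|a\|+\|\Lambda\|}\gamma,\qquad \gamma\Tr\tau[T^*T]\le2\Re\Tr(S\Psi).
\]
The same holds for matrices, with $\tr$ in place of $\tau$.
\end{lemma}

\begin{proof}
Put $\mathcal J=J\otimes S$. Then $a^*\mathcal Ja-\Lambda^*\mathcal J\Lambda=\mathcal J-\Lambda^*\mathcal J\Lambda\ge\gamma$. For every vector $v$ it follows that
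\[
\gamma\|v\|^2\le(\|a\|+\|\Lambda\|)\,\|v\|\,\|(a-\Lambda)v\| .
\]
In a finite von Neumann algebra, an operator that is bounded below is invertible. This proves the first claim.

With $V=a^{-1}\Lambda$ we have $T=(1-V)^{-1}$ and $VT=T-1$. Therefore
\[
\gamma T^*T\le T^*(\mathcal J-V^*\mathcal JV)T=\mathcal JT+T^*\mathcal J-\mathcal J .
\]
Taking the trace gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pde}]
Let $Y=a_s-\Lambda$. For a small increment $\delta Y$, the increment of $L$ is $\Re\Tr\tau\log(1+Y^{-1}\delta Y)$. Its first-order term gives \eqref{mom}, because $Y^{-1}\Lambda=T-1$. Keeping also the second-order term, and using $Y^{-1}da=T(iJ\,dx-\frac m2J\,ds)$, we find
\[
\frac{\partial L}{\partial s}=\Re\Tr\Bigl(-\frac m2\tau[TJ]+\frac12\tau[TJ]^2\Bigr).
\]
Since $\tau[TJ]=\Psi+m/2$, this is \eqref{HJ}.
\end{proof}

\section{The Hamilton--Jacobi method}\label{HJsec}

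The characteristics of \eqref{HJ} are the solutions of
\begin{equation}\label{char}
\dot\Lambda_\pm=\pm\Lambda_\pm\Psi(s,\Lambda).
\end{equation}
The right-hand side is continuous in $s$ and smooth in admissible $\Lambda$. So the solution exists and is unique until it leaves every compact set of admissible pairs.

At time zero,
\[
K_\pm(0)=\frac12\int(e^{i\alpha}+\Lambda_\pm)(e^{i\alpha}-\Lambda_\pm)^{-1}\,d\mu_\pm(\alpha).
\]
In other words,
\begin{equation}\label{K0}
K_\pm(0)=\frac i2C_\pm(w)\quad\text{on the eigenspace where }\Lambda_\pm(0)=e^{iw}.
\end{equation}

\begin{proposition}\label{solve}
Let $\Lambda(0)$ be admissible, let $K=K_+(0)+K_-(0)$, and suppose that
\begin{equation}\label{sol}
\Lambda_\pm(s)=\Lambda_\pm(0)\,e^{2sK_\pm(0)}e^{-sK}
\end{equation}
is admissible for $0\le s\le t$. Then $\Lambda(s)$ solves \eqref{char}. Along it,
\begin{gather}
K_\pm(s)=e^{sK}K_\pm(0)e^{-sK},\label{Ks}\\
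L(t,\Lambda(t))=L(0,\Lambda(0))-\frac t2\Re\Tr\Bigl(\Psi(0)-\frac m2\Bigr)^2 .\label{value}
\end{gather}
\end{proposition}

\begin{proof}
Start with the actual solution of \eqref{char}, and let $V=a_s^{-1}\Lambda(s)$. By \eqref{ainv},
\[
dV=-iJ\,dx\,V+\Bigl(-\frac m2JV+VJ\Psi\Bigr)ds .
\]
We have $dT=T\,dV\,T+T\,dV\,T\,dV\,T$ and $\tau[(T-1)J]=\Psi-m/2$. Hence the drift of $T$ is
\[
-\frac m2TJ(T-1)+(T-1)J\Psi T-TJ\Bigl(\Psi-\frac m2\Bigr)(T-1)=TJ\Psi-J\Psi T .
\]
Multiplying by $P_\pm$ and applying $\tau$ gives
\[
\dot K_\pm=\pm[K_\pm,\Psi]=[K_++K_-,K_\pm].
\]
So $K_++K_-$ is a constant of motion, and \eqref{Ks} follows.

Since $\pm\Psi=2K_\pm-K$, the solution of \eqref{char} is then \eqref{sol}. By hypothesis it stays in a compact set of admissible pairs, so it exists up to time $t$. Finally, \eqref{mom} and \eqref{HJ} give
\[
\frac d{ds}L(s,\Lambda(s))=-\frac12\Re\Tr\Bigl(\Psi(s)-\frac m2\Bigr)^2 ,
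\]
and the right-hand side is constant by \eqref{Ks}.
\end{proof}

\section{Letting the gap tend to zero}\label{limit}

\subsection{Inside $\Sigma_t$}

Write $\Phi_t(\lambda)=\tau\log|a_t-\lambda|$.

\begin{theorem}\label{inside}
For $\lambda=e^{\rho+i\theta}\in\Sigma_t$ and $\phi=\phi(\theta)$,
\begin{equation}\label{Phi}
2\Phi_t(\lambda)=\rho+\frac{\rho^2-(\phi-\theta)^2}t+\Re G_+(\phi)+\Re G_-(\phi)-\frac{tm^2}4 .
\end{equation}
Consequently $\beta_t$ has the density $W_t$ on $\Sigma_t$, and the image of $\beta_t|_{\Sigma_t}$ under $\lambda\mapsto\phi(\arg\lambda)$ is $2\min(\nu_+,\nu_-)$.
\end{theorem}

\begin{proof}
Take $d=2$, and let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $g=e^{i\theta}e^{\rho X}$. The eigenvalues of $g$ are $\lambda$ and $1/\bar\lambda$. By \eqref{ainv},
\[
a_t-1/\bar\lambda=-\bar\lambda^{-1}a_tJ(a_t-\lambda)^*J .
\]
Hence
\begin{equation}\label{Lg}
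L(t,(g,g))=2\Phi_t(\lambda)-\rho .
\end{equation}
We construct characteristics that end near $(g,g)$.

\emph{Choice of initial data.} Both $\rho_\pm(\phi)$ are positive. By Lemma \ref{biane}(2) and the implicit function theorem, for small $\delta>0$ there is a real $\phi_\delta$, tending to $\phi$ as $\delta\to0$, such that the points
\[
w_\pm=\omega_\pm(\phi_\delta+i\delta)=\vartheta_\pm+i\varrho_\pm
\]
satisfy $\vartheta_++\vartheta_-=2\theta$. Put $r_\pm=\varrho_\pm-\delta$.

For small $\delta$, the numbers $r_+$, $r_-$, $2|\rho|$ are still the sides of a nondegenerate triangle. So there are matrices $B_\pm=y_\pm X+z_\pm S$, with real coefficients satisfying $y_\pm^2+z_\pm^2=1$, such that
\[
r_+B_++r_-B_-=2\rho X,\qquad z_+<0<z_- .
\]
The numbers $z_\pm$ stay away from zero as $\delta\to0$. Each $B_\pm$ is Hermitian with eigenvalues $1$ and $-1$. Set
\[
\Lambda_\pm(0)=\exp(i\vartheta_\pm+\varrho_\pm B_\pm).
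\]
Its eigenvalues are $e^{iw_\pm}$ and $e^{i\bar w_\pm}$. Since $tC_\pm(w_\pm)=\phi_\delta-\vartheta_\pm-ir_\pm$, formula \eqref{K0} gives
\begin{equation}\label{Kexp}
2tK_\pm(0)=i(\phi_\delta-\vartheta_\pm)-r_\pm B_\pm,\qquad tK=i(\phi_\delta-\theta)-\rho X .
\end{equation}

\emph{Admissibility.} Up to a scalar of modulus one, the curve \eqref{sol} is
\[
\Lambda_\pm(s)=e^{(\varrho_\pm-sr_\pm/t)B_\pm}\,e^{s\rho X/t}.
\]
At time $t$ it is exactly $\Lambda_\pm(t)=e^{\delta B_\pm}g$. If $B=yX+zS$ and $y^2+z^2=1$, then $B^2=1$ and $BS+SB=2z$. Therefore
\[
S-e^{rB}Se^{rB}=-2z\sinh(r)\,e^{rB}.
\]
In particular $e^{rX}$ preserves $S$. Since $\varrho_\pm-sr_\pm/t\ge\delta$, the curve is admissible on $[0,t]$. At time $t$ its gap is at least $c\delta$, with $c>0$ independent of $\delta$.

\emph{Passage to the limit.} By \eqref{Ks} and \eqref{Kexp}, $\Psi(t)$ stays bounded as $\delta\to0$. Lemma \ref{inv} then shows that $(a_t-\Lambda(t))^{-1}$ has $L^2$-norm $O(\delta^{-1/2})$. Using $\log x\le x-1$, we obtain
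\begin{align*}
L(t,(g,g))-L(t,\Lambda(t))&=\Tr\tau\log\bigl|1+(a_t-\Lambda(t))^{-1}(\Lambda(t)-g)\bigr|\\
&\le\bigl\|(a_t-\Lambda(t))^{-1}(\Lambda(t)-g)\bigr\|_1=O(\delta^{1/2}).
\end{align*}
Upper semicontinuity gives the opposite inequality in the limit. Hence $L(t,\Lambda(t))\to L(t,(g,g))$.

\emph{The value.} By \eqref{ReQ}, $L(0,\Lambda(0))=\sum_\pm\Re Q_\pm(w_\pm)$. At time zero, $\Tr\Psi$ is purely imaginary and
\begin{gather*}
\Tr\Psi^2=2\Tr K_+^2+2\Tr K_-^2-\Tr K^2,\\
\Tr K_\pm^2=-\frac12\Re C_\pm(w_\pm)^2,\qquad \Tr K^2=\frac{2}{t^2}\bigl(\rho^2-(\phi_\delta-\theta)^2\bigr).
\end{gather*}
Insert these in \eqref{value}, let $\delta\to0$, and use \eqref{Lg}. The result is \eqref{Phi}.

\emph{The Laplacian.} By Lemma \ref{biane}(2), $\phi(\theta)$ is analytic with $\phi'>0$ at the angles in question. By \eqref{G}, the $\phi$-derivative of $\Re(G_++G_-)$ is $2(\phi-\theta)/t$. Thus
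\[
\frac{\partial\Phi_t}{\partial\rho}=\frac12+\frac\rho t,\qquad \frac{\partial\Phi_t}{\partial\theta}=\frac{\phi(\theta)-\theta}t .
\]
It follows that $d\beta_t=(2\pi t)^{-1}\phi'(\theta)\,d\rho\,d\theta$ on $\Sigma_t$, which is the density $W_t$. For fixed $\theta$, the set of $\rho$ in \eqref{Sigma} has length $2\min(\rho_+,\rho_-)$. This proves the last assertion.
\end{proof}

\subsection{On the unit circle}

Now take $d=1$. The definition of $\sigma_\theta$ gives
\begin{equation}\label{sigmatheta}
F_{\sigma_\theta}(\xi)=\frac{F_+(\theta+\xi)-F_-(\theta-\xi)}2,\qquad
I_{\sigma_\theta}(\xi)=\frac{I_+(\theta+\xi)+I_-(\theta-\xi)}2 .
\end{equation}
For $\eta\ge0$, define $k_t(\theta,\eta)$ by \eqref{k} with $\xi=\omega_{\sigma_\theta}(i\eta)$. By \eqref{sigmatheta}, $I_\pm(\theta\pm\xi)\le2$. Lemma \ref{biane} therefore shows that $C_\pm(\theta\pm\xi)$ is bounded uniformly in $\theta$ and $\eta$, and that $k_t(\theta,\eta)\to k_t(\theta)$ as $\eta\to0$. We also note that
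\begin{equation}\label{xi}
C_+(\theta+\xi)-C_-(\theta-\xi)=\frac{2(i\eta-\xi)}t .
\end{equation}

\begin{proposition}\label{scalar}
At time $t$ and $\Lambda=e^{i\theta-\eta J}$ with $\eta>0$, we have $\Re K=\pi k_t(\theta,\eta)$. Moreover $\Psi$ is bounded uniformly in $\theta$ and $\eta$.
\end{proposition}

\begin{proof}
Take $\Lambda_\pm(0)=e^{i(\theta\pm\xi)}$. By \eqref{K0} and \eqref{xi}, we have $K_\pm(0)=\frac i2C_\pm(\theta\pm\xi)$ and $t\Psi(0)=i(i\eta-\xi)$. Hence \eqref{sol} reads
\[
\Lambda_\pm(s)=e^{i(\theta\pm\xi_s)},\qquad \xi_s=(1-s/t)\,\xi+(s/t)\,i\eta .
\]
This curve is admissible because $\Im\xi_s>0$, and it ends at $e^{i\theta-\eta J}$. Along it $K_\pm$ are constant, by \eqref{Ks}.
\end{proof}

\begin{proposition}\label{TV}
We have $\int_0^{2\pi}|k_t(\theta)|\,d\theta\ge\|\nu_+-\nu_-\|$.
\end{proposition}

\begin{proof}
For $\eta>0$, the point $\xi=\omega_{\sigma_\theta}(i\eta)$ depends smoothly on $\theta$, because $F_{\sigma_\theta}'(\xi)\ne0$. Put
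\[
Y_\eta(\theta)=\Im\Bigl[Q_+(\theta+\xi)+Q_-(\theta-\xi)+\frac{(\xi-i\eta)^2}t\Bigr].
\]
By \eqref{xi}, the terms of $Y_\eta'$ containing $d\xi/d\theta$ cancel, and $Y_\eta'=-2\pi k_t(\cdot,\eta)$. As $\eta\to0$, the points $\theta\pm\xi$ have limits which are not atoms of $\mu_\pm$. So $Y_\eta$ has a limit $Y_0$, and
\begin{equation}\label{Y}
\int_{\theta_1}^{\theta_2}k_t\,d\theta=-\frac{Y_0(\theta_2)-Y_0(\theta_1)}{2\pi}.
\end{equation}
Over a full period this gives $\int_0^{2\pi}k_t\,d\theta=m$. If $\rho_+-\rho_-$ never vanishes, then $\|\nu_+-\nu_-\|=|m|$ and we are done.

Otherwise, consider a point $\phi=\phi(\theta)$ at which $\rho_+=\rho_-=:\varrho$. Let $\xi=\frac12(\theta_+-\theta_-)+i\varrho$, so that
\[
\theta+\xi=\omega_+(\phi),\qquad \theta-\xi=\overline{\omega_-(\phi)} .
\]
By \eqref{sigmatheta}, $\xi\in\Omega_{\sigma_\theta}$ and $F_{\sigma_\theta}(\xi)=0$. Hence $\xi=\omega_{\sigma_\theta}(0)$. We have
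\[
\frac{\Im\xi^2}t=\frac{(\theta_+-\theta_-)\varrho}t,\qquad
\frac t2\Im C_\pm(\omega_\pm(\phi))^2=-\frac{(\phi-\theta_\pm)\varrho}t ,
\]
and therefore
\[
Y_0(\theta)=\Im G_+(\phi)-\Im G_-(\phi).
\]
On the real line, $(\Im G_\pm)'=-\rho_\pm/t$ by \eqref{G}. So for any two such points $\phi_j=\phi(\theta_j)$, formula \eqref{Y} becomes
\[
\int_{\theta_1}^{\theta_2}k_t\,d\theta=\frac1{2\pi t}\int_{\phi_1}^{\phi_2}(\rho_+-\rho_-)\,d\phi .
\]
Apply this to each component of $\{\rho_+\ne\rho_-\}$ in $\T$, take absolute values, and sum.
\end{proof}

\section{Passing to finite $N$}\label{finite}

\subsection{Convergence in $*$-distribution}

Let $H'$ be an independent copy of $H$. For $\zeta\in\C$, let $M^\zeta_s$ solve the It\^o equation in \eqref{sde} with $H$ replaced by
\[
H^\zeta=\cos\zeta\,H+\sin\zeta\,H' .
\]
Since $\cos^2\zeta+\sin^2\zeta=1$, the It\^o correction $D$ is unchanged. Define $a_s^\zeta$ from \eqref{free} in the same way, using a free copy of $x$. Constants below may depend on $t$ and $\zeta$, but not on $N$.

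\begin{lemma}\label{star}
For $s\le t$ we have $\E\|M_s^\zeta\|^N+\E\|(M_s^\zeta)^{-1}\|^N\le C^N$. The $*$-moments of $(M_t^\zeta,J)$ converge in probability to those of $(a_t^\zeta,J)$.
\end{lemma}

\begin{proof}
For a unit row vector $v$, the process $q_s=|vM_s^\zeta|^2$ has drift at most $Cq_s$ and quadratic variation at most $Cq_s^2\,ds/N$. It\^o's formula gives $\E q_s^{N/2}\le e^{CN}$. Summing over a $\frac12$-net of the unit sphere with at most $5^{2N}$ points proves the bound on $M_s^\zeta$. The inverse satisfies a linear equation of the same kind, with multiplication on the left, and is treated using column vectors.

Consider the Euler scheme with $\ell$ steps. By the It\^o isometry and Gronwall's inequality, it differs from $M_t^\zeta$ by $O(\ell^{-1/2})$ in the norm $(\E\tr|\cdot|^2)^{1/2}$, uniformly in $N$. The same estimate holds for $a_t^\zeta$.

For fixed $\ell$, the scheme is a polynomial in $U_N$, $J$ and independent GUE or GOE matrices. It converges in $*$-distribution to its free counterpart, by asymptotic freeness of such matrices from bounded deterministic ones \cite[Theorem 5.4.5]{AGZ}.

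Truncating singular values at a level $R$ is $1$-Lipschitz in the $2$-norm, since it is the projection onto a convex set. Hence the $*$-moments of the truncation of $M_t^\zeta$ converge to those of the truncation of $a_t^\zeta$. For large $R$, the truncation leaves $a_t^\zeta$ unchanged, and it leaves $M_t^\zeta$ unchanged with probability tending to one.
\end{proof}

\subsection{Convergence of the eigenvalues}

Put $f_\varepsilon(Y)=\tr\log(Y^*Y+\varepsilon)$, and let $R=(Y^*Y+\varepsilon)^{-1}$ and $\tilde R=(YY^*+\varepsilon)^{-1}$. Note that $\tr R=\tr\tilde R$. Using $1-YRY^*=\varepsilon\tilde R$, one computes
\begin{equation}\label{levi}
\partial_z\partial_{\bar z}f_\varepsilon(Y+zZ)\big|_{z=0}=\varepsilon\tr(\tilde RZRZ^*)\ge0 .
\end{equation}
Fix $\lambda\in\C$. For real $y$, define
\[
v_N(y)=\E\tr\log|M_t^{iy}-\lambda|,\qquad v(y)=\tau\log|a_t^{iy}-\lambda| .
\]
Replacing $\log|\cdot|$ by $\frac12\log(|\cdot|^2+\varepsilon)$ and applying Lemma \ref{star} shows that
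\begin{equation}\label{upper}
\limsup_{N}v_N(y)\le v(y).
\end{equation}
We prove the matching lower bound first for $y\neq0$, where the noise has a complex component.

\begin{lemma}\label{complex}
If $y\ne0$ and $v(y)>-\infty$, then $v_N(y)\to v(y)$.
\end{lemma}

\begin{proof}
The process $H^{iy}$ has the same law as $H+W$, where $W=\sinh y\,(H'+iH'')$ and $H''$ is a further independent copy of $H$. Let $\tilde M_s$ be the solution driven by $H+W$. Let $\Gamma_s$ be the solution driven by $H$ alone, with $\Gamma_0=1$. Set
\[
Y_s=\tilde M_s\Gamma_s^{-1}\Gamma_t-\lambda,
\]
so that $Y_t=\tilde M_t-\lambda$. It\^o's formula gives $d(\tilde M_s\Gamma_s^{-1})=\tilde M_s\,iJ\,dW_s\,\Gamma_s^{-1}$. Conditionally on the path of $H$, therefore,
\[
dY_s=\tilde M_s\,iJ\,dW_s\,\Gamma_s^{-1}\Gamma_t .
\]
In particular, Lemma \ref{star} gives $\E\tr|Y_t-Y_{t-\delta}|^2\le C\delta$.

In both the real and the complex case, $dW\,A\,dW=0$ for every $A$, and
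\[
dW\,A\,dW^*\ge2\sinh^2y\,\tr(A)\,ds\qquad(A\ge0).
\]
By \eqref{levi}, the drift of $f_\varepsilon(Y_s)$ is thus at least $c_s\,\varepsilon\,(\tr R)^2$, where
\[
c_s=\frac{2\sinh^2y}{\|\tilde M_s^{-1}\|^2\,\|\Gamma_t^{-1}\Gamma_s\|^2}.
\]
By Lemma \ref{star} and H\"older's inequality, $\E[1/c_s]\le C$ for $N\ge8$.

Fix $b,\eta_0>0$ and $0<\delta<t$. On $[t-\delta,t]$, let $\varepsilon=\eta_s^2$ with $\eta_s=\eta_0+b(t-s)/\sqrt\delta$. The drift of $f_{\eta_s^2}(Y_s)$ is at least
\[
c_s(\eta_s\tr R)^2-\frac{2b}{\sqrt\delta}\,\eta_s\tr R\ \ge\ -\frac{b^2}{\delta c_s}.
\]
Integrate, take expectations, and let $\eta_0\to0$. We get
\begin{equation}\label{wegner}
2v_N(y)\ge\E f_{b^2\delta}(Y_{t-\delta})-Cb^2 .
\end{equation}

It remains to replace $Y_{t-\delta}$ by $Y_t$. Let $h(x)=\log(x^2+b^2\delta)$, so that $|h'(x)|\le\min(1/(b\sqrt\delta),\,2/x)$. For $x,x'\ge0$ and $r>0$,
\[
h(x)-h(x')\le\frac{|x-x'|\,1_{x\le r}}{b\sqrt\delta}+\frac{4|x-x'|}r+\frac{2|x-x'|^2}{rb\sqrt\delta}.
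\]
The three terms cover the cases $x\le r$; $x>r$ and $x'\ge r/2$; and $x>r$ and $x'<r/2$. Apply this to the ordered singular values of $Y_t$ and $Y_{t-\delta}$, and use the Hoffman--Wielandt inequality for singular values. If $\pi_N(r)$ is the expected proportion of singular values of $Y_t$ in $[0,r]$, the result is
\[
\E f_{b^2\delta}(Y_t)-\E f_{b^2\delta}(Y_{t-\delta})\le\frac Cb\,\pi_N(r)^{1/2}+\frac{C(1+b^{-1})\sqrt\delta}r .
\]
By Lemma \ref{star}, $\lim_N\E f_{b^2\delta}(Y_t)\ge2v(y)$. Also $\limsup_N\pi_N(r)\to0$ as $r\to0$, because $v(y)>-\infty$ implies that $a_t^{iy}-\lambda$ has trivial kernel. In \eqref{wegner}, let $N\to\infty$, $\delta\to0$, $r\to0$ and $b\to0$, in that order. This gives $\liminf_N v_N(y)\ge v(y)$.
\end{proof}

\begin{proposition}\label{esd}
The empirical eigenvalue distribution of $M_t$ converges weakly in probability to $\beta_t$.
\end{proposition}

\begin{proof}
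The Euler scheme for $M_t^\zeta$ is entire in $\zeta$. By \eqref{levi}, the expectation of $f_\varepsilon$ at the scheme minus $\lambda$ is subharmonic in $\zeta$. This expectation is unchanged by real translations of $\zeta$, which rotate the pair $(H,H')$, and by $\zeta\mapsto-\zeta$. It is therefore an even convex function of $y=\Im\zeta$.

Since $f_\varepsilon$ is Lipschitz in the $2$-norm, the same is true of $\E f_\varepsilon(M_t^{iy}-\lambda)$, and then of its limit as $N\to\infty$. Letting $\varepsilon\downarrow0$ yields
\[
2v_N(y)\le v_N(0)+v_N(2y),\qquad v(y)\ge v(0),\qquad \limsup_{y\to0}v(y)\le v(0).
\]
The last inequality holds because $v$ is a decreasing limit of continuous functions.

Suppose $v(0)=\Phi_t(\lambda)$ is finite, as it is for almost every $\lambda$. Lemma \ref{complex} gives, for $y\ne0$,
\[
\liminf_Nv_N(0)\ge2v(y)-v(2y)\ge2v(0)-v(2y).
\]
Letting $y\to0$ and using \eqref{upper}, we find that $v_N(0)\to\Phi_t(\lambda)$.

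The random variable $\ell_N(\lambda)=\tr\log|M_t-\lambda|$ is bounded above by $\frac12f_\varepsilon(M_t-\lambda)$. The latter converges in $L^1$ to a constant, and this constant tends to $\Phi_t(\lambda)$ as $\varepsilon\to0$. Together with the convergence of the means, this gives $\E|\ell_N(\lambda)-\Phi_t(\lambda)|\to0$.

On a compact set of $\lambda$, the integral of $\ell_N^2$ is at most $C(1+\log^2(1+\|M_t\|))$. By uniform integrability, $\ell_N\to\Phi_t$ in $L^1_{\mathrm{loc}}$ in probability. Taking Laplacians completes the proof.
\end{proof}

\subsection{Counting with Krein signs}

The law of $M_t$ has a density on a connected group. The discriminant and $\det(M-e^{i\theta})$ are real analytic functions on this group which do not vanish identically. So almost surely the spectrum is simple and avoids any given point $e^{i\theta}$.

If $v$ is an eigenvector for a simple eigenvalue on the circle, then $v^*J$ is a left eigenvector for the same eigenvalue. Hence $\langle v,Jv\rangle\neq0$, and the Krein sign is well defined. Put $\kappa_N=\kappa_N^+-\kappa_N^-$.

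\begin{proposition}\label{signed}
For $\theta_1<\theta_2<\theta_1+2\pi$, we have $\kappa_N([\theta_1,\theta_2])\to\int_{\theta_1}^{\theta_2}k_t\,d\theta$ in probability.
\end{proposition}

\begin{proof}
Write $M=M_t$. Define $T$, $K_N(\theta,\eta)$ and $\Psi_N(\theta,\eta)$ by \eqref{K}, using $M$, $\tr$ and $\Lambda=e^{i\theta-\eta J}$. We claim that
\begin{equation}\label{krein}
\Bigl|\kappa_N([\theta_1,\theta_2])-\frac1\pi\int_{\theta_1}^{\theta_2}\Re K_N(\theta,\eta)\,d\theta\Bigr|\le\frac12\sum_{j=1}^2\bigl(\sinh\eta\;\Re\Psi_N(\theta_j,\eta)\bigr)^{1/2}.
\end{equation}

Let $z_1,\dots,z_N$ be the eigenvalues of $M^{-1}e^{-\eta J}$. Then
\[
\frac1\pi\Re K_N=\frac1{2\pi N}\sum_{k}\frac{1-|z_k|^2}{|1-e^{i\theta}z_k|^2}.
\]
An eigenvector $v$ for $z_k$ satisfies
\[
(1-|z_k|^2)\langle v,Jv\rangle=\langle v,J(1-e^{-2\eta J})v\rangle>0 .
\]
As $\eta\to0$, each eigenvalue of $M$ on the circle therefore contributes a point mass $1/N$ multiplied by its Krein sign. The contributions of each pair $\lambda,1/\bar\lambda$ off the circle cancel. Thus $\frac1\pi\int_{\theta_1}^{\theta_2}\Re K_N\,d\theta\to\kappa_N([\theta_1,\theta_2])$.

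To estimate the rate, put $V=e^{i\theta}M^{-1}$ and observe that
\[
\Re K_N=\frac12-\frac1N\,\partial_\theta\arg\det(1-Ve^{-\eta J}).
\]
Hence the left side of \eqref{krein} is at most $1/(\pi N)$ times the sum, over $\theta=\theta_1,\theta_2$, of the absolute change in this argument between $0$ and $\eta$.

At such a $\theta$, define $h$ by $ih=(1-V)^{-1}(1+V)J$. It is Hermitian, because $V^*=JV^{-1}J$. With $y=\tanh(\eta/2)$,
\begin{equation}\label{cayley}
1-Ve^{-\eta J}=(1-V)(1+iyh)(1+yJ)^{-1}.
\end{equation}
So the change in the argument is $N\tr\arctan(yh)$. Differentiating $\tr\log|\cdot|$ of \eqref{cayley} with respect to $\eta$ gives
\[
\Re\Psi_N=\frac{1-y^2}2\tr\frac{yh^2}{1+y^2h^2}+\frac y2,\qquad\text{so that}\qquad
\tr\frac{y^2h^2}{1+y^2h^2}\le\sinh\eta\;\Re\Psi_N .
\]
Now \eqref{krein} follows from $|\arctan x|\le\frac\pi2|x|(1+x^2)^{-1/2}$ and Cauchy--Schwarz.

Fix $\eta>0$. By Lemmas \ref{inv} and \ref{star}, with probability tending to one the matrices $(M-\Lambda)^{\pm1}$ are bounded by a constant, uniformly in $\theta$. Polynomial approximation of the inverse then shows that $K_N$ and $\Psi_N$ converge in probability to their free counterparts, and so does the integral in \eqref{krein}. By Proposition \ref{scalar}, that term tends to $\int k_t(\theta,\eta)\,d\theta$, while the right side of \eqref{krein} has a limit of order $\sqrt\eta$. Let $\eta\to0$ and use bounded convergence.
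\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{count}]
Choose a countable dense subset of $\T$ that contains no atom of $\beta_t$. Every subsequence of $N$ has a further subsequence along which, almost surely, Proposition \ref{esd} holds and Proposition \ref{signed} holds for all arcs with endpoints in this set.

Let $(\kappa^+,\kappa^-)$ be a limit point of $(\kappa_N^+,\kappa_N^-)$ along such a subsequence. Then
\[
\kappa^++\kappa^-\le\beta_t|_\T,\qquad \kappa^+-\kappa^-=k_t\,d\theta .
\]
Consequently
\begin{equation}\label{chain}
|k_t|\,d\theta\le\kappa^++\kappa^-\le\beta_t|_\T .
\end{equation}
The set $\Sigma_t$ does not meet the unit circle. By Theorem \ref{inside} and Proposition \ref{TV},
\[
1\ge\beta_t(\Sigma_t)+\beta_t(\T)\ge2\min(\nu_+,\nu_-)(\T)+\|\nu_+-\nu_-\|=m_++m_-=1 .
\]
So equality holds here and in \eqref{chain}. Thus $\beta_t$ has no mass outside $\Sigma_t\cup\T$, its restriction to $\T$ is $|k_t|\,d\theta$, and this restriction has mass $\|\nu_+-\nu_-\|$. Moreover $\kappa^\pm=\max(\pm k_t,0)\,d\theta$.

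Since the limit point is unique, $\kappa_N^\pm$ converge in probability, and so do their total masses. The remaining assertions are contained in Theorem \ref{inside} and Proposition \ref{esd}.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{identity}]
Let $\sigma=c\delta_0$, and suppose $\omega_\sigma(\phi)=\vartheta+i\varrho$ with $\phi$ real and $\varrho>0$. The equation $F_\sigma(\vartheta+i\varrho)=\phi$ is equivalent to
\begin{equation}\label{kepler}
\phi=\vartheta+\frac{\varrho}{\sinh\varrho}\sin\vartheta,\qquad c=\frac{\varrho}{\sinh\varrho}(\cosh\varrho-\cos\vartheta).
\end{equation}
Since $\varrho/\sinh\varrho<1$, the pair $(\phi,\varrho)$ determines $\vartheta$ by the first equation, and then $c$ by the second. Apply this with $c=tm_\pm$. If $m\ne0$, it shows that $\rho_+\ne\rho_-$ wherever either is positive.

For $c>0$, the set where $\varrho>0$ is a homeomorphic image of $\{\vartheta:1-\cos\vartheta<c\}$. It is therefore connected in $\T$, and it contains $\phi=0$. So $\rho_+-\rho_-$ has constant sign on the union of the two sets, and $\|\nu_+-\nu_-\|=|m|$.

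If $m=0$, then $\omega_+=\omega_-$ and there is no mass on the circle. In this case
\[
e^{iF_\pm(w)}=z\exp\Bigl(\frac t2\,\frac{1+z}{1-z}\Bigr),\qquad z=e^{iw}.
\]
Up to an arc of the unit circle, $\Sigma_t$ is then the domain of \cite{DHK}, and $W_t$ is the density given there in terms of the boundary values of this map. This proves (2), and also (1) for $m=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{floquet}]
The matrices $O_s=e^{s\,iJA}$ are orthogonal and commute with $J$. Write the fundamental matrix of \eqref{osc} as $O_sZ_s$. Then $Z_s$ solves \eqref{osc} with $A=0$ and with $dH_s$ replaced by $O_s^{\mathsf T}dH_s\,O_s$, which has the same law.

Reversing the order of the increments shows that $Z_t$ has the law of the solution of \eqref{sde} started at $1$. Hence the fundamental matrix at time $t$ has the law of $M_t$ with $U_N=O_t$.

On the range of $P_\pm$, the eigenvalues of $O_t$ are $e^{\pm itf_j}$. So $\mu_+=\mu/2$, and $\mu_-$ is its reflection. By \cite{Zh}, $\nu_\pm$ has density $\frac12\nu(\pm\phi)$. Theorem \ref{count} gives the result.
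\end{proof}

\end{document}
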